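\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem*{mtheo}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rema}[subsection]{Remark}

\newcommand{\gm}{\mathbf G_{\mathrm m}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\PP}{\mathbf P}
\newcommand{\HH}{\mathrm H}
\newcommand{\OO}{\mathscr O}
\newcommand{\sA}{\mathscr A}
\newcommand{\sS}{\mathscr S}
\newcommand{\sV}{\mathscr V}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Effective generation of tropical functions on a skeleton}
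\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ducros, Hrushovski, Loeser and Ye proved that, over an algebraically closed valued field, the tropical functions on a skeleton are finitely generated. We make this theorem effective by finding generators in an explicit adjoint linear system. The result holds in every dimension, characteristic and rank, and over every henselian defectless field. For skeleta attached to linear projections of a variety of degree $d\geq 3$ over an algebraically closed field, forms of degree $d-2$ suffice. This is optimal for every $d$ in every dimension at least two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The context: generators for tropical functions}
Let $X$ be an $n$-dimensional variety over a complete non-archimedean field $F$, and let $S_n\subseteq(\gm^n)^{\mathrm{an}}$ be the set of Gauss norms. Dominant rational maps $\phi_1,\ldots,\phi_r\colon X\dashrightarrow\gm^n$ determine a piecewise-linear subspace $\bigcup_j\phi_j^{-1}(S_n)$ of the Berkovich space $X^{\mathrm{an}}$ \cite{Duc}. By a \emph{skeleton} we mean a subset $S$ of such a union, cut out by a Boolean combination of inequalities between absolute values of rational functions. The functions $\log|f|$, for $f\in F(X)^\times$, form a group $\mathbb S(S)$ of real-valued functions on $S$.

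When $F$ is algebraically closed, Ducros, Hrushovski, Loeser and Ye \cite{DHLY} show that $\mathbb S(S)$ is generated by the constants and finitely many functions $\log|f_i|$ under $+$, $-$, $\min$ and $\max$. As they do, we call this \emph{$(\ell,+)$-generation}. Their $f_i$ are produced by compactness arguments, which give no information on degrees. In this paper we determine a linear system in which the $f_i$ can be found.

\subsection{The main result}\label{ss-main}
Assume that $X$ is projective and geometrically integral, of dimension $n\geq1$, with dualizing sheaf $\omega_X$. Let $H$ be an ample line bundle and let $V\subseteq\HH^0(X,H)$ be a subspace without base points. A map $X\dashrightarrow\gm^n$ is \emph{defined by $V$} if it has the form $(s_1/s_0,\ldots,s_n/s_0)$ with $s_i\in V$. Any finite family of maps is defined by a suitable $V$, so this setting excludes no skeleton. A \emph{ratio} of a space of sections is a quotient of two of its non-zero elements.

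\begin{mtheo}[Berkovich setting]
Assume that $F$ is defectless, for instance algebraically closed, discretely valued, or of residue characteristic zero. Let $S\subseteq\bigcup_j\phi_j^{-1}(S_n)$ be a skeleton, where the $\phi_j$ are defined by $V$, and set
\[\Lambda=\HH^0(X,\omega_X\otimes H^{n+1}).\]
There are finitely many functions $f_i$, each a ratio of $V$ or of $\Lambda$, with the following properties.
\begin{enumerate}
\item The map $(\log|f_i|)_i$ is a homeomorphism from $S$ onto a piecewise-linear set.
\item The group $\mathbb S(S)$ is closed under $\min$ and $\max$, and the $\log|f_i|$ together with $\log|F^\times|$ $(\ell,+)$-generate it.
\end{enumerate}
If $F$ is algebraically closed and $\dim V\geq n+2$, the same holds with $\Lambda=\HH^0(X,\omega_X\otimes H^{n})$.
\end{mtheo}

Here is what this says about degrees. Let $F$ be algebraically closed, let $X\subseteq\PP^N$ have degree $d$, and let the $\phi_j$ be defined by forms of degree $D$. Then the generators can be taken to be ratios of forms of degree
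\[\max\bigl(D,\ d-2+n(D-1)\bigr),\]
and their number is at most $r$ times a constant depending only on $N,d,D$ (Corollary \ref{cor-degree} and Proposition \ref{prop-number}). For linear projections the degree is $\max(1,d-2)$, whatever $n$, $N$ and the field may be.

We show in Theorem \ref{theo-sharp} that $d-2$ cannot be replaced by $d-3$, for any $d\geq4$, any $n\geq2$ and any non-trivially valued algebraically closed field. The same theorem shows that both exponents $n+1$ and $n$ in the Main Theorem are optimal in every dimension. We make no claim of optimality for the degree bound when $D>1$, nor for curves of odd degree.

The closest effective result is due to Kawaguchi and Yamaki \cite{KY}. They refine the faithful tropicalization theorem of \cite{GRW} by using sections of $\omega_X\otimes H^m$, with $m$ the constant in Fujita's freeness problem; see also \cite{KYcurves} for curves. They do not need $H$ to be globally generated. On the other hand, they work over a discretely valued field of residue characteristic zero, with the skeleton of a regular strictly semistable model to which $H$ extends as an ample line bundle. Amini, Kawaguchi and Song \cite{AKS} describe the tropical functions on the skeleton of a strictly semistable pair over a discretely valued field, and reprove finite generation in that case by polyhedral methods. No model is used in what follows, and $X$ may be singular.

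\subsection{About the proof}
We work with valuations of arbitrary rank, and thus also obtain a statement about the stable completion $\widehat X$ of \cite{HL}. Let $\Sigma_n\subseteq\widehat{\gm^n}$ be the counterpart of $S_n$. For a set $\Upsilon$ of Zariski-generic points of $\widehat X$, let $\mathbb S(\Upsilon)$ be the group of functions $\val(f)|_\Upsilon$, with $f$ a non-zero rational function defined over the ground field.

\begin{mtheo}[Model-theoretic setting]
Let $k$ be a henselian defectless valued field, let $X,H,V,\phi_j$ be as above over $k$, and let $\Upsilon\subseteq\bigcup_j\phi_j^{-1}(\Sigma_n)$. Then $\mathbb S(\Upsilon)$ is closed under $\min$ and $\max$. It is $(\ell,+)$-generated by $\val(k^\times)$ and finitely many $\val(f_i)$, where each $f_i$ is a ratio of $V$ or of $\HH^0(X,\omega_X\otimes H^{n+1})$.

If $k$ is algebraically closed, $(\val(f_i))_i$ is a topological embedding, and $H^{n+1}$ may be replaced by $H^n$ provided $\dim V\geq n+2$.
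\end{mtheo}

Over an algebraically closed field, every $\Gamma$-internal subset of $X^\#_{\mathrm{gen}}$ lies in such a union \cite[Theorem 4.4]{DHLY}, so all the sets treated there are covered. The proof goes as follows.

\subsubsection*{Step 1}
We reduce generation to two properties of individual valuations: the chosen functions must generate each value group, and they must separate coarsenings (Proposition \ref{prop-pairs}). The use of coarsenings comes from \cite[\S6]{DHLY}.

\subsubsection*{Step 2}
For a finite map $X\to\PP^n$, adjoint sections are linear forms on the section ring of $X$. We construct such forms which peak at a prescribed point above the Gauss point (Proposition \ref{prop-peak}). This is the heart of the paper. It rests on the big Cohen--Macaulay algebras of Hochster--Huneke \cite{HoHu} and Andr\'e \cite{And}, and on a comparison of degrees inspired by Smith's work on Fujita's conjecture \cite{Smi} (see \cite{BMP} for mixed characteristic).

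\subsubsection*{Step 3}
A generic projection, defined over a Gauss extension of $k$, brings the valuations under study above the Gauss point. Step 2 then gives the two properties required in Step 1 (Theorem \ref{theo-points}).

\subsubsection*{Step 4}
We replace each linear system by a finite subset, using orthogonal bases (Lemma \ref{lem-adapted}).

\section{Preliminaries}

\subsection{Monomial valuations}
Throughout, $(k,v)$ is a valued field of any rank, possibly trivially valued, with valuation ring $\OO$, maximal ideal $\mm$ and residue field $\res(k)$. We fix an extension of $v$ to an algebraic closure $\bar k$. The data $X,H,V$ are as in \ref{ss-main}, and $L=k(X)$. Valuations on $L$ are understood to extend $v$. A family $(e_i)$ of non-zero elements is \emph{orthogonal} over $k$ for a valuation $w$ if $w(\sum a_ie_i)=\min w(a_ie_i)$ for all $a_i\in k$.

We identify a dominant map $\phi\colon X\dashrightarrow\gm^n$ with a transcendence basis of $L$. A valuation on $L$ is \emph{$\phi$-monomial} if the monomials in $\phi$ are orthogonal over $k$. It is \emph{$V$-monomial} if this holds for some $\phi$ defined by $V$. Points of $\phi^{-1}(S_n)$ and of $\phi^{-1}(\Sigma_n)$ induce $\phi$-monomial valuations. Valuations on two linearly disjoint extensions of a valued field have a common extension to the compositum, so a $\phi$-monomial valuation extends to a $\phi$-monomial valuation on $\bar k(X)$.

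Given indeterminates $u$ and a tuple $\delta$ of values, the \emph{Gauss extension} of $w$ to $L(u)$ is given by $\sum f_Ju^J\mapsto\min(w(f_J)+J\cdot\delta)$. Families orthogonal over $k$ stay orthogonal over $k(u)$.

\subsection{Defectless fields}\label{ss-defectless}
A valued field is \emph{defectless} if the fundamental inequality $\sum e_if_i\leq[L:K]$ is an equality for all its finite extensions $L/K$. We use the following known facts.

A Gauss extension of a defectless field is defectless (\cite{Kuh}, or \cite[Theorem A.1]{DHLY}). A coarsening of a defectless valuation is defectless, since $\sum e_if_i$ can only increase under coarsening.

Let $L/K$ be finite, and let $w_1,\ldots,w_s$ be the extensions of the valuation $v$ of $K$. The ring $\mathscr D=\bigcap\OO_{w_i}$ has $s$ maximal ideals, and its localizations at them are the $\OO_{w_i}$. One has $L\otimes_KK^{\mathrm h}=\prod L_i$, where $L_i$ is the henselization of $(L,w_i)$. If $K$ is defectless, $L_i$ has an orthogonal $K^{\mathrm h}$-basis contained in $L$, whose values meet each coset of $v(K^\times)$ in $w_i(L^\times)$ exactly $[\res(L_i):\res(K)]$ times.

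\subsection{Adjoint sections}\label{ss-adjoint}
For $\epsilon\in\{0,1\}$ set
\[\Lambda_\epsilon=\HH^0(X,\omega_X\otimes H^{n+1-\epsilon}).\]
This space is compatible with extension of the ground field. Suppose that $x_0,\ldots,x_n\in\HH^0(X,H)$ have no common zero. They define a finite surjective map $\pi\colon X\to\PP^n$. Set
\[t_i=x_i/x_0,\quad K=k(t),\quad A=k[x_0,\ldots,x_n],\quad R=\bigoplus_{m\geq0}\HH^0(X,H^m).\]
The domain $R$ is finite over $A$. Duality for $\pi$ gives $\Lambda_\epsilon=\Hom(\pi_*\OO_X,\OO_{\PP^n}(-\epsilon))$. In particular, every graded $A$-linear map $R\to A$ of degree $-\epsilon$ defines an element of $\Lambda_\epsilon$. Setting $x_0=1$, we view $\Lambda_\epsilon$ inside $\Hom_K(L,K)$. The ratio $\lambda/\lambda'$ is then the element $z\in L$ such that $\lambda(h)=\lambda'(zh)$ for all $h$.

\medskip
The next statement is extracted from \cite{DHLY} and \cite{HL}.

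\begin{prop}\label{prop-bases}
Let $k$ be algebraically closed, let $\phi$ be a transcendence basis of $L$, and let $W\subseteq L$ be a finite-dimensional $k$-subspace. There is a finite set of bases of $W$ such that, for every valued extension $k'$ of $k$ and every $\phi$-monomial valuation $w$ on $k'(X)$, one of these bases is orthogonal over $k'$.
\end{prop}

\begin{proof}
The $k$-definable set $\phi^{-1}(\Sigma_n)$ is $\Gamma$-internal by \cite[Theorem 4.2]{DHLY}. Hence so is the set of lattices that its points induce on $W$. By \cite[Lemma 6.2.2]{HL}, for a $\Gamma$-internal set of lattices defined over $k$ there are finitely many bases over $k^{\mathrm{alg}}=k$ such that each lattice is diagonal in one of them.

Embed $k'$ in a model $\mathbb U$ of $\mathrm{ACVF}$ whose value group contains that of $w$. A common extension of $w$ and of the Gauss valuation on $\mathbb U(\phi)$ with parameter $w(\phi)$ is a point of $\phi^{-1}(\Sigma_n)$. This gives the result.
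\end{proof}

We descend inequalities to the ground field by decomposing vectors into circuits, a device familiar from valuated matroids.

\begin{lemm}\label{lem-circuits}
Let $\ell_1,\ldots,\ell_p$ be linear forms on a finite-dimensional $k$-space $W$, and let $k'$ be a valued extension of $k$.
\begin{enumerate}
\item If $\bigcap\ker\ell_i=0$, there is a finite set $C\subseteq W\setminus\{0\}$ such that every $z\in W\otimes k'$ is a sum of $k'$-multiples $z_\nu$ of elements of $C$, with $v(\ell_i(z_\nu))\geq v(\ell_i(z))$ for all $i,\nu$.
\item If $z\in W\otimes k'$ and $\ell_1(z)\neq0$, there is $z'\in W$ with $\ell_1(z')=1$ and $v(\ell_i(z'))\geq v(\ell_i(z))-v(\ell_1(z))$ for all $i$.
\end{enumerate}
\end{lemm}

\begin{proof}
Call $\{i:\ell_i(z)\neq0\}$ the support of $z$. Let $C$ contain one vector for each non-empty support occurring in $W$. If $0\neq z\in W\otimes k'$, linear algebra provides $c\in C$ whose support is contained in that of $z$. Choose $i$ in the support of $c$ so that $a=\ell_i(z)/\ell_i(c)$ has maximal valuation. Then $ac$ and $z-ac$ satisfy the inequalities in (1), and $z-ac$ has smaller support. Induction gives (1).

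For (2), add linear forms so that (1) applies. Some $z_\nu$ satisfies $v(\ell_1(z_\nu))=v(\ell_1(z))$. Take $z'=z_\nu/\ell_1(z_\nu)$.
\end{proof}

\section{Generation and pairs of valuations}

Fix transcendence bases $\phi_1,\ldots,\phi_r$ of $L$. Let $\sV$ be the set of valuations on $L$, up to equivalence, which are $\phi_j$-monomial for some $j$. Identifying a valuation with its ring makes $\sV$ a subset of $\{0,1\}^L$. This subset is closed: to be $\phi$-monomial means that $a_J\phi^J/P\in\OO_w$ for every non-zero $P=\sum a_J\phi^J$ and every $J$. So $\sV$ is compact, and each set $\{w:w(g)\leq w(f)\}$ is open and closed.

\begin{prop}\label{prop-pairs}
Let $G_0$ be a subgroup of $L^\times$ containing $k^\times$. Assume that:
\begin{enumerate}
\item[(a)] $w(G_0)=w(L^\times)$ for all $w\in\sV$;
\item[(b)] if coarsenings of two elements of $\sV$ take values in the same ordered group and agree on $G_0$, they are equal.
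\end{enumerate}
Then for every $f\in L^\times$ there are finitely many $g_{ab}\in G_0$ such that
\[w(f)=\min_a\max_bw(g_{ab})\quad\text{for all }w\in\sV.\]
\end{prop}

\begin{proof}
We first show that for $w,w'\in\sV$ there is $g\in G_0$ with
\begin{equation}\label{eq-two}
w(g)\leq w(f)\quad\text{and}\quad w'(g)\geq w'(f).
\end{equation}
Let $\Delta$ be the set of $\gamma\in w(L^\times)$ such that $|\gamma|\leq w(h)$ for some $h\in G_0$ with $w'(h)\leq0$. It is a convex subgroup. Define $\Delta'\subseteq w'(L^\times)$ symmetrically.

Suppose that $g\in G_0$ and $w(g)\leq0$ modulo $\Delta$. There is $h\in G_0$ with $w(g/h)\leq0$ and $w'(h)\leq0$. By the definition of $\Delta'$ we get $w'(g)\leq w'(g/h)\leq0$ modulo $\Delta'$. The converse implication holds by symmetry. In view of (a), the rule $w(g)\mapsto w'(g)$ therefore defines an isomorphism of ordered groups $w(L^\times)/\Delta\simeq w'(L^\times)/\Delta'$. By (b), it identifies the two coarsenings on all of $L$.

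Now choose $g_0\in G_0$ with $w(g_0)=w(f)$. Then $w'(f/g_0)\in\Delta'$, so $w'(f/g_0)\leq w'(h)$ for some $h\in G_0$ with $w(h)\leq0$. The element $g=g_0h$ satisfies \eqref{eq-two}.

We conclude as in the lattice form of the Stone--Weierstrass theorem (compare \cite[Proposition 3.8]{DHLY}). Fix $w$. By \eqref{eq-two} and compactness there are finitely many $g_b\in G_0$ with $w(g_b)\leq w(f)$ and $\max_bw'(g_b)\geq w'(f)$ for all $w'\in\sV$. Equality holds on an open set containing $w$. Finitely many such open sets cover $\sV$, and we take the minimum of the corresponding maxima.
\end{proof}

\section{Adjoint sections with a prescribed peak}\label{sec-peak}

In this section we fix $x_0,\ldots,x_n$ as in \ref{ss-adjoint}. We give $K$ the Gauss valuation $v$ with $v(t_i)=0$, so that $v(K^\times)=v(k^\times)$. We use the notation $w_1,\ldots,w_s$, $\mathscr D$, $L_i$ of \ref{ss-defectless}.

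\begin{prop}\label{prop-peak}
Let $k$ be algebraically closed. Let $E\subseteq\mathscr D$ be finite and let $g\in E$ satisfy $w_1(g)=0$. Let $\epsilon\in\{0,1\}$; if $\epsilon=1$, assume that the residue of $g$ at $w_1$ is not in $\res(K)$. Then there is $\lambda\in\Lambda_\epsilon$ such that $v(\lambda(g))=0$ and $v(\lambda(h))\geq0$ for all $h\in E$, the inequality being strict whenever $w_1(h)>0$.
\end{prop}

\begin{proof}
Choose $f\in\mathscr D$ with $w_1(f)=0$ and $w_i(f)>0$ for $i\neq1$. Multiplying $f$ and $E$ by a polynomial in $t$ of valuation zero does not affect the statement. So we may assume that they lie in $x_0^{-m}R_m$ for some $m\geq1$, and we regard them as elements of $R_m$. Homogeneous elements of $R$ are evaluated by setting $x_0=1$.

Put $\sA=\OO[x_0,\ldots,x_n]$, $\kappa=\res(k)$ and $I=(x_0,\ldots,x_n)$. For $z\in R_q$, the characteristic polynomial of $z$ over $\mathrm{Frac}(A)$ has coefficients $a_l\in A_{lq}$ ($l\geq 1$), and
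\begin{equation}\label{eq-newton}
\min_iw_i(z)=\min_lv(a_l)/l.
\end{equation}
In particular $f$ and the elements of $E$ are integral over $\sA$. Choose homogeneous generators of the $A$-module $R$, scaled so as to be integral over $\sA$. Let $M$ be the graded $\sA$-module which they generate together with $E$. Then $M\otimes_\OO k=R$.

\smallskip
\emph{Choice of an integer $N$.} If $\epsilon=0$, set $N=m+1$.

If $\epsilon=1$, reduce the characteristic polynomial of $g$ modulo $\mm$, and let $\bar\chi\in\kappa[x][T]$ be the irreducible factor, monic in $T$, which kills the residue of $g$ at $w_1$. It is homogeneous when $T$ has degree $m$. Its degree $e$ in $T$ is at least $2$, so it has no root in $\kappa[x]$. Lift it to a homogeneous $\chi\in\sA[T]$; then $w_1(\chi(g))>0$. With indeterminates $c_*$ and $c=(c_a)_{|a|=m}$, write
\begin{equation}\label{eq-Q}
c_*^e\,\bar\chi\Bigl(\sum_{|a|=m}c_ax^a/c_*\Bigr)=\sum_{|\alpha|=em}Q_\alpha(c_*,c)\,x^\alpha .
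\end{equation}
The polynomials $Q_\alpha$ have no common zero over $\kappa$ with $c_*\neq0$. By the Nullstellensatz, some power $c_*^p$ lies in the ideal they generate. Set $N=(p+1)(m+1)$.

\smallskip
\emph{A supply of linear forms.} Let $\theta$ be an $N$-th root of $f$ in an algebraic closure $\Omega$ of $\mathrm{Frac}(R)$. Let $h\in R$ be non-zero, homogeneous and integral over $\sA$, with $w_1(h)>0$. Then $w_i(fh^N)>0$ for all $i$. Since $v(k^\times)$ is divisible, \eqref{eq-newton} shows that $\theta h$ is the product of an element of $\mm$ by an element integral over $\sA$.

We can therefore choose a finite $\sA$-algebra $\sS\subseteq\Omega$, stable under $\mathrm{Aut}(\Omega/\mathrm{Frac}(A))$ and containing $\theta$ and $M$, such that $\theta h\in\mm\sS$ for all $h\in E$ with $w_1(h)>0$. If $\epsilon=1$, we also arrange that $\theta\chi(g)\in\mm\sS$.

Let $\mu\in\Hom_\sA(\sS,\sA)$. Each homogeneous component of the map $M\to\sA$, $h\mapsto\mu(\theta h)$, extends to a graded $A$-linear map $R\to A$. This extension sends $E$ into $\sA$, and sends those $h\in E$ with $w_1(h)>0$ into $\mm\sA$. Suppose that $\mu(\theta g)\notin\mm\sA+I^{m+1-\epsilon}$. Then some component, of degree $-j\leq-\epsilon$, sends $g$ to a form of valuation zero, and its product with $x_0^{j-\epsilon}$ is the required $\lambda$. It remains to rule out that
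\begin{equation}\label{eq-bad}
\mu(\theta g)\in\mm\sA+I^{m+1-\epsilon}\quad\text{for all }\mu\in\Hom_\sA(\sS,\sA).
\end{equation}

\smallskip
\emph{Passing to a flat algebra.} Assume \eqref{eq-bad}. Let $B$ be the $\sS$-algebra given by Lemma \ref{lem-flat}, and set $\bar B=B/\mm B$. By flatness, the graded ring of $\bar B$ for the $I$-adic filtration is the polynomial ring in $x_0,\ldots,x_n$ over the non-zero $\kappa$-algebra $\bar B/I\bar B$. We claim that every $\sA$-algebra homomorphism $\sS\to B$ sends $f$ into $I^{m+1}\bar B$ or, when $\epsilon=0$, sends $fg^N$ into $I^{N(m+1)}\bar B$.

Fix such a homomorphism. By Lemma \ref{lem-flat} and \eqref{eq-bad}, $\theta g\in I^{m+1-\epsilon}\bar B$. If $\epsilon=0$, then
\[fg^N=(\theta g)^N\in I^{N(m+1)}\bar B.\]
If $\epsilon=1$, write $\theta g=\sum_{|a|=m}b_ax^a$ in $\bar B$. By \eqref{eq-Q},
\[0=\theta^{e+1}\chi(g)=\sum_{|\alpha|=em}\theta\,Q_\alpha(\theta,b)\,x^\alpha\quad\text{in }\bar B.\]
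The description of the graded ring forces $\theta Q_\alpha(\theta,b)\in I\bar B$ for all $\alpha$. Hence $\theta^{p+1}\in I\bar B$, and $f=\theta^N\in I^{m+1}\bar B$.

Let $z=fg^N$ if $\epsilon=0$, and $z=f$ if $\epsilon=1$. Let $q$ be the degree of $z$. As $N(m+1)>(N+1)m$, in both cases all conjugates of $z$ are sent into $I^{q+1}\bar B$ by the structure map of $B$. So the coefficient $a_l$ of the characteristic polynomial of $z$ is sent into $I^{l(q+1)}\bar B$. It is a form of degree $lq$, so its reduction modulo $\mm$ vanishes. By \eqref{eq-newton}, $w_1(z)>0$. But $w_1(f)=w_1(g)=0$, a contradiction.
\end{proof}

\subsection{Dual valuations}
Now let $k$, and hence $K$, be defectless. Extend a non-zero $\lambda\in\Hom_K(L,K)$ to a $K^{\mathrm h}$-linear form on $\prod L_i$. It vanishes on no factor, because $\lambda$ generates $\Hom_K(L,K)$ over $L$. Set
\[w_i^*(\lambda)=\min_{h\in L_i^\times}\bigl(v(\lambda(h))-w_i(h)\bigr).\]
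The minimum exists, and is attained on any orthogonal basis of $L_i$. Clearly
\begin{equation}\label{eq-ratio}
w_i(\lambda/\lambda')=w_i^*(\lambda)-w_i^*(\lambda').
\end{equation}

We say that $w_i$ is \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(A1)] $\res(L_i)\neq\res(K)$.
\item[(A2)] For some extension $\bar w$ of $w_i$ to $\bar k(X)$, every finite subset of $L$ lies in the $k$-span of a family of elements of $L$ which is orthogonal over $\bar k$.
\end{enumerate}

\begin{coro}\label{cor-peak}
Let $k$ be defectless. Let $\epsilon\in\{0,1\}$; if $\epsilon=1$, assume that $w_1$ is admissible. For every $\gamma\in w_1(L^\times)$ there is a non-zero $\lambda\in\Lambda_\epsilon$ such that $w_1^*(\lambda)=\gamma$ and $w_i^*(\lambda)>\gamma$ for all $i\neq1$.
\end{coro}

\begin{proof}
For each $i$, take an orthogonal basis $E_i\subseteq L$ of $L_i$ as in \ref{ss-defectless}. For $b\in E_i$ set $\rho(b)=w_i(b)$. We may assume that
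\begin{equation}\label{eq-dom}
w_l(b)>\rho(b)\quad\text{for }b\in E_i\text{ and }l\neq i.
\end{equation}
Indeed, choose $e\geq1$ and $a_b\in k^\times$ with $w_i(b^e/a_b)=0$. As $\OO_{w_i}$ is a localization of $\mathscr D$, there is $u\in\mathscr D$, invertible at $w_i$ and at no other $w_l$, such that $ub^e/a_b\in\mathscr D$ for all $b\in E_i$. Replace $E_i$ by $u^2E_i$.

Let $\bar w$ extend $w_1$ to $\bar k(X)$, chosen as in (A2) if $\epsilon=1$. For each $b$ choose $c_b\in\bar k$ with $v(c_b)=\rho(b)$. Choose $g\in E_1$ with $\rho(g)\equiv-\gamma$ modulo $v(k^\times)$.

If $\epsilon=1$, we require moreover that no $h\in K$ satisfy $w_1(g-h)>w_1(g)$. This is automatic if $\gamma\notin v(k^\times)$. Otherwise (A1) leaves at least two choices for $g$, and by orthogonality at most one of them fails.

With this choice, the residue of $g/c_g$ at $\bar w$ is not in $\res(\bar k(t))$. If it were, there would be $P,Q\in\bar k[t]$ with $v(Q)=0$ and $\bar w(gQ-P)>w_1(g)$. Apply Lemma \ref{lem-circuits}(2) to the space of pairs $(P,Q)$ of bounded degree. As linear forms take the coefficients of $Q$ and the coordinates of $gQ-P$ in a family given by (A2), with $\ell_1$ a coefficient of $Q$ of valuation zero. We get such a pair over $k$, and $h=P/Q$ contradicts the choice of $g$.

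For either value of $\epsilon$, Proposition \ref{prop-peak} now applies over $\bar k$ to $\bar w$ and the elements $b/c_b$. It gives $\bar\lambda\in\Lambda_\epsilon\otimes\bar k$ with $v(\bar\lambda(b))\geq\rho(b)$ for all $b$, with equality for $b=g$ and strict inequality for $b\notin E_1$. The rational functions $\lambda(b)$, for $\lambda\in\Lambda_\epsilon$, have a common denominator in $k[t]$ of valuation zero. Apply Lemma \ref{lem-circuits}(2) to the coefficients of their numerators, with $\ell_1$ a coefficient of least valuation for $\bar\lambda(g)$. We obtain $\lambda\in\Lambda_\epsilon$ such that
\begin{equation}\label{eq-descended}
v(\lambda(b))-\rho(b)\geq-\rho(g),
\end{equation}
again with equality for $b=g$ and strict inequality for $b\notin E_1$.

Let $\delta=\min_iw_i^*(\lambda)$. Decompose $b\in E_i$ into its components $b^{(l)}\in L_l$. By \eqref{eq-dom}, $v(\lambda(b^{(l)}))>\delta+\rho(b)$ for $l\neq i$. So $v(\lambda(b))\geq\delta+\rho(b)$, with equality exactly when it holds for $b^{(i)}$. Equality thus occurs for some $b\in E_i$ if and only if $w_i^*(\lambda)=\delta$. Comparing with \eqref{eq-descended}, we find $w_1^*(\lambda)=-\rho(g)<w_i^*(\lambda)$ for $i\neq1$. Multiplying $\lambda$ by a scalar ends the proof.
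\end{proof}

\section{A first generation result}

From now on, either $\epsilon=0$, or $\epsilon=1$, $k$ is algebraically closed and $\dim V\geq n+2$. Let $G\subseteq L^\times$ be the group generated by the ratios of $V$ and of $\Lambda_\epsilon$. Dividing each of these spaces by one of its non-zero elements, if it has any, we regard them as subspaces of $L$. Their non-zero elements then generate $G$.

\begin{theo}\label{theo-points}
Let $k$ be defectless and let $w$ be a $V$-monomial valuation.
\begin{enumerate}
\item[(a)] One has $w(G)=w(L^\times)$.
\item[(b)] If a $V$-monomial valuation $w'$, with values in the same ordered group, agrees with $w$ on $G$, then $w'=w$.
\end{enumerate}
\end{theo}

\begin{proof}
We prove both assertions together, taking $w'=w$ for (a).

We may replace $k$, $w$, $w'$ by their Gauss extensions with any parameter $\delta$ taken in $w(G)$. Indeed, let $W$ be $V$ or $\Lambda_\epsilon$. A non-zero element of $W\otimes k(u)$ has the form $c\sum z_Ju^J$ with $c\in k(u)$ and $z_J\in W$, and its value is $v(c)+\min(w(z_J)+J\cdot\delta)$. So the groups $w(G)$ and $w(L^\times)$ do not change, and $w,w'$ still agree on $G$. The ground field remains defectless. Denote the original ground field by $k_0$.

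Choose non-zero elements $\sigma_1,\ldots,\sigma_M$ spanning $V$. Include among them sections $s_0,\ldots,s_n$ witnessing that $w$ is $V$-monomial, and likewise for $w'$. If $\epsilon=1$, include also an orthogonal basis of $V$ for $w$ (Proposition \ref{prop-bases}); it is orthogonal for $w'$ too.

Make a first Gauss extension, with $v(u_l)=-w(\sigma_l)$, and replace $\sigma_l$ by $u_l\sigma_l$. Now $w(\sigma_l)=w'(\sigma_l)=0$. The residues of the $\sigma_l$ at $w$ are the coordinates of the generic point of a subvariety $Z\subseteq\PP^{M-1}_{\res(k)}$. It has dimension $n$, because the residues of the $s_i/s_0$ are algebraically independent. If $\epsilon=1$, the coordinates span a space of dimension at least $n+2$ on $Z$.

Make a second Gauss extension, adjoining indeterminates $a_{il}$ of value zero, and set $x_i=\sum_la_{il}\sigma_l$ for $0\leq i\leq n$. As $V$ has no base points, these generic sections have no common zero on $X$. For the same reason their residues define a finite surjective map $Z\to\PP^n$ over the new residue field. Hence $w$ induces on $K=k(x_i/x_0)$ the Gauss valuation of Section \ref{sec-peak}. The same argument applies to $w'$.

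Suppose $\epsilon=1$. We check that $w$ is admissible, the case of $w'$ being identical. If (A1) failed, the finite map $Z\to\PP^n$ would be birational, hence an isomorphism, and the coordinates would span a space of dimension $n+1$ on $Z$. For (A2), note that every finite subset of $L$ lies in $z^{-1}(W\otimes_{k_0}k)$ for some $z\in L^\times$ and some finite-dimensional $W\subseteq k_0(X)$. By Proposition \ref{prop-bases}, applied over $k_0$ to the original $s_i/s_0$, the space $W$ has a basis which is orthogonal over $\bar k$.

So Corollary \ref{cor-peak} applies to both $w$ and $w'$. Together with \eqref{eq-ratio}, it gives (a).

Suppose that $w\neq w'$. They agree on $K$ and their value groups are torsion over $v(K^\times)$, so they are inequivalent; say $w=w_1$ and $w'=w_2$. The corollary gives $\lambda,\lambda'\in\Lambda_\epsilon$ with $w_1^*(\lambda)<w_2^*(\lambda)$ and $w_1^*(\lambda')>w_2^*(\lambda')$. By \eqref{eq-ratio}, $w(\lambda/\lambda')<w'(\lambda/\lambda')$, although $\lambda/\lambda'\in G$. This proves (b).
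\end{proof}

\section{The main theorem}

Let $k$ be henselian and defectless, and let the maps $\phi_1,\ldots,\phi_r$ defining $\sV$ be defined by $V$. Let $W\subseteq L$ be a finite-dimensional $k$-subspace. We call a finite set $C\subseteq W\setminus\{0\}$ \emph{adapted} if, for all $w\in\sV$, every $z\in W$ is a sum of $k$-multiples $z_\nu$ of elements of $C$ with $w(z_\nu)\geq w(z)$.

\begin{lemm}\label{lem-adapted}
Every such $W$ has an adapted subset.
\end{lemm}

\begin{proof}
Apply Proposition \ref{prop-bases} to $W\otimes\bar k$ and each $\phi_j$. The resulting bases are defined over a finite extension $k'$ of $k$. Since $k$ is henselian and defectless, $k'$ has an orthogonal $k$-basis. Taking products, we get finitely many $k$-bases of $W\otimes k'$ such that, for every $w\in\sV$, one of them is orthogonal over $k$ for an extension of $w$. Apply Lemma \ref{lem-circuits}(1), over $k$ itself, to the restrictions to $W$ of all their coordinate forms.
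\end{proof}

The next lemma extends \cite[Lemma 7.1]{DHLY} to finite residue fields.

\begin{lemm}\label{lem-min}
For every $z\in L^\times$ there is $z'\in L^\times$ with $w(z')=\min(w(z),0)$ for all $w\in\sV$.
\end{lemm}

\begin{proof}
Suppose $\res(k)$ is infinite. For each $j$ choose a non-trivial relation $\sum_Jc_J\phi_j^JP_J(z)=0$, with $c_J\in k^\times$ and $P_J\in\OO[T]$ of non-zero reduction. Choose $a\in\OO$ such that all the $P_J(a)$, for all $j$, are units. If $w$ is $\phi_j$-monomial and $w(z-a)>0$, then $\sum c_J\phi_j^JP_J(a)$ has value greater than $\min w(c_J\phi_j^J)$, which is impossible. So $z'=z-a$ works.

Suppose $\res(k)$ is finite. For $q>\max_j[L:k(\phi_j)]$, let $P_q\in\OO[T]$ be monic of degree $q$ with irreducible reduction. If $w$ is $\phi_j$-monomial, $\res(k(\phi_j))$ is purely transcendental over $\res(k)$, so this reduction has no root in the residue field of $w$. Hence $w(P_q(z))=q\min(w(z),0)$. Take $z'=P_{q+1}(z)/P_q(z)$.
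\end{proof}

\begin{theo}\label{theo-main}
Let $W_1,\ldots,W_p$ be finite-dimensional subspaces of $L$ whose non-zero elements generate a group containing $G$. Let $G_0$ be the group generated by $k^\times$ and by adapted subsets of the $W_i$. For every $f\in L^\times$ there are finitely many $g_{ab}\in G_0$ such that $w(f)=\min_a\max_bw(g_{ab})$ for all $w\in\sV$.
\end{theo}

\begin{proof}
We check the hypotheses of Proposition \ref{prop-pairs}. Let $w\in\sV$ and $0\neq z\in W_i$. Write $z=\sum z_\nu$ with $z_\nu\in G_0$ and $w(z_\nu)\geq w(z)$. Then $w(z)=\min w(z_\nu)\in w(G_0)$. Hence $w(G_0)\supseteq w(G)$, and (a) follows from Theorem \ref{theo-points}(a).

Let $\dot w,\dot w'$ be coarsenings of $w,w'\in\sV$ which agree on $G_0$. With $z$ as above,
\[\dot w'(z)\geq\min\dot w'(z_\nu)=\min\dot w(z_\nu)=\dot w(z).\]
By symmetry $\dot w$ and $\dot w'$ agree on each $W_i$, hence on $G$. They induce the same coarsening $\dot v$ of $v$. The field $(k,\dot v)$ is defectless, and $\dot w,\dot w'$ are $V$-monomial over it. Theorem \ref{theo-points}(b), applied over $(k,\dot v)$, gives $\dot w=\dot w'$.
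\end{proof}

\begin{proof}[Proof of the Main Theorem, in both settings]
Apply Theorem \ref{theo-main} to $V$ and $\Lambda_\epsilon$, and let the $f_i$ be the elements of the adapted subsets. Every point of $S$ or $\Upsilon$ induces an element of $\sV$. This gives $(\ell,+)$-generation, and Lemma \ref{lem-min} gives closure under $\min$ and $\max$.

The topology of $S$ is the coarsest one making all the $\log|f|$ continuous, and these functions separate points. Each of them is a continuous function of the $\log|f_i|$, so $(\log|f_i|)_i$ is a topological embedding. The skeleton given by the same conditions over a completed algebraic closure of $F$ maps onto $S$. By \cite[Theorem 7.4]{DHLY} it is a piecewise-linear set on which the $\log|f_i|$ are piecewise linear, so the image of $S$ is piecewise linear.

Finally, if $k$ is algebraically closed, some finite tuple of elements of $\mathbb S(\Upsilon)$ is a topological embedding \cite[2.3 and Theorem 4.2]{DHLY}. This tuple is a continuous function of $(\val(f_i))_i$, which is therefore an embedding as well.
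\end{proof}

\begin{rema}
It is asked in \cite[Remark 7.6]{DHLY} whether finite generation holds over defectless fields with divisible value group. The Main Theorem gives a positive answer for henselian fields and geometrically integral varieties. Temkin's example in that remark shows that defectlessness cannot be dropped. Henselianity cannot be dropped either.

Let $k_0$ be a countable valued field of residue characteristic zero with value group $\Delta=\bigoplus_{i\geq1}\mathbb Q\gamma_i$, where $0<\gamma_1\ll\gamma_2\ll\cdots$. Its completion is uncountable, so contains a unit $\alpha$ transcendental over $k_0$. Set $k=k_0(\alpha^2)$. Let $w_\pm$ be the valuations on $k(y)$ induced by the Gauss valuations of center $\pm\alpha$ and valuative radius $\gamma>\Delta$. Both are $\phi$-monomial for $\phi=y^2-\alpha^2$.

As $\phi$ is irreducible over $k$, we have $w_+(f)-w_-(f)\in\Delta$ for all $f\in k(y)^\times$. For $(\ell,+)$-combinations of constants and finitely many given functions, this difference stays in a proper convex subgroup of $\Delta$. But for $f=y-a$, with $a\in k_0$ tending to $\alpha$, it is unbounded in $\Delta$.
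\end{rema}

\section{Applications to degree bounds, and their optimality}

\begin{coro}\label{cor-degree}
Let $k$ be infinite, henselian and defectless. Let $X\subseteq\PP^N$ have degree $d$, and let the $\phi_j$ be defined by forms of degree $D\geq1$. In the Main Theorem, the $f_i$ can be taken to be ratios of forms of degree
\[m=\max\bigl(D,\ d-1+(n+1)(D-1)\bigr).\]
If $k$ is algebraically closed, one can take $m=\max(D,\ d-2+n(D-1))$.
\end{coro}

\begin{proof}
Take $H=\OO_X(D)$ and let $V$ be the image of the forms of degree $D$. We may assume $N>n$. A general linear projection $\nu$ maps $X$ finitely and birationally onto a hypersurface $X'\subseteq\PP^{n+1}$ of degree $d$. By duality, $\nu_*\omega_X\subseteq\omega_{X'}=\OO_{X'}(d-n-2)$. Sections of $\OO_{X'}(q)$ come from forms, so ratios of $\Lambda_\epsilon$ are ratios of forms of degree $d-n-2+(n+1-\epsilon)D$, and hence of any larger degree.

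The condition $\dim V\geq n+2$ fails only if $d=D=1$. In that case the two values of $m$ coincide.
\end{proof}

\begin{prop}\label{prop-number}
If $k$ is algebraically closed, the number of the $f_i$ in Corollary \ref{cor-degree} can be taken to be at most $c\,r$, where $c$ depends only on $N,d,D$.
\end{prop}

\begin{proof}
Let $W\subseteq L$ be given by the forms of degree $m$. Theorem \ref{theo-main} applies to $W$ alone, and the bases given by Proposition \ref{prop-bases} for $\phi_1,\ldots,\phi_r$ together form an adapted set. It suffices to bound the number of bases needed for a single map.

Suppose that $(k_\nu,X_\nu,\phi_\nu)$ needs more than $\nu$ bases, with $N,n,d,D$ fixed. The ideals of the $X_\nu$ are generated in bounded degree. By \cite{vdDS}, a non-principal ultraproduct yields an integral variety $X$ over an algebraically closed valued field $k$, with a dominant map $\phi$. Moreover, for extensions $k'_\nu/k_\nu$ with ultraproduct $k'$, the field $k'(X)$ embeds in the ultraproduct of the $k'_\nu(X_\nu)$.

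The finitely many bases attached to $(k,X,\phi)$ give bases for almost all $\nu$. For almost all $\nu$ there is then a $\phi_\nu$-monomial valuation on some $k'_\nu(X_\nu)$ for which none of them is orthogonal. The ultraproduct of these valuations, restricted to $k'(X)$, contradicts the choice of the bases.
\end{proof}

\begin{theo}\label{theo-sharp}
Let $k$ be non-trivially valued and let $n\geq1$. Assume one of the following.
\begin{enumerate}
\item The field $k$ is algebraically closed, $d\geq4$, $m=d-3$, and either $n\geq2$ or $d$ is even.
\item The field $\res(k)$ has a separable extension of degree $e\geq2$, $d=2e$, and $m=d-2$.
\end{enumerate}
Then there are a smooth hypersurface $X\subseteq\PP^{n+1}_k$ of degree $d$, a linear projection $\phi$, and two distinct $\phi$-monomial valuations with values in $v(k^\times)$ which agree on all ratios of forms of degree $m$.
\end{theo}

Such ratios then cannot $(\ell,+)$-generate the tropical functions. As $\omega_X=\OO_X(d-n-2)$, case (1) shows that $H^n$ cannot be replaced by $H^{n-1}$ in the Main Theorem. Case (2) shows that $H^{n+1}$ cannot be replaced by $H^n$ over a local field, for instance.

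The examples are degenerations to two copies of a singular variety, glued crosswise along the singular locus in the manner of Wirtinger's double covers. Set $\kappa=\res(k)$. Let $\Phi\in\kappa[x_0,\ldots,x_n,y]$ be an irreducible form of degree $e$, monic and separable in $y$. Set $P=\kappa[x,y]/(\Phi)$ and $Y=\mathrm{Proj}\,P$.

\begin{lemm}\label{lem-lift}
Let $m<2e\leq d$. Let $0\neq\ell\in P_{d-2e}$, and let $z_1\neq z_2$ be homogeneous elements of $\mathrm{Frac}(P)$ of degree $e$. Assume that:
\begin{enumerate}
\item[(i)] $\ell(z_1+z_2)$ and $\ell z_1z_2$ lie in $P$;
\item[(ii)] for $i=1,2$, no non-zero $q\in P_{m-e}$ satisfies $qz_i\in P$.
\end{enumerate}
Then the conclusion of Theorem \ref{theo-sharp} holds for $d$ and $m$, in dimension $n$ and in all higher dimensions.
\end{lemm}

\begin{proof}
The hypotheses persist when variables are added to $P$, so we treat dimension $n$. Lift $\Phi$ to a form $\hat\Phi$ over $\OO$, monic in $y$. Lift $\ell$, $\ell(z_1+z_2)$, $\ell z_1z_2$ to forms $\Psi_0,\Psi_1,\Psi_2$. Choose $0\neq\varpi\in\mm$, and define $X$ by
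\[\Psi_0\hat\Phi^2-\varpi\Psi_1\hat\Phi+\varpi^2\Psi_2=0.\]
The possible lifts $\Psi_2$ are Zariski dense among forms of degree $d$, so we may assume that $X$ is smooth.

Set $x_0=1$ and $\phi=(x_1,\ldots,x_n)$, and give $K=k(\phi)$ the Gauss valuation with parameter $0$. Let $K'$ be the unramified extension of $K^{\mathrm h}$ with residue field $\kappa(Y)$. The system
\[\hat\Phi=\varpi Z,\qquad\Psi_0Z^2-\Psi_1Z+\Psi_2=0\]
in the unknowns $(y,Z)$ has the residual solutions $(y,z_i)$, with Jacobian $\pm\ell(z_1-z_2)\,\partial\Phi/\partial y\neq0$. By Hensel's lemma they lift to $K'$. This gives two $K$-embeddings $k(X)\to K'$, hence two $\phi$-monomial valuations $w_1,w_2$. They differ: writing $z_1=p/q$ with $p,q\in P$ and lifting, $\hat qZ-\hat p$ has positive value at $w_1$ and value zero at $w_2$.

By division with respect to $y$, a non-zero form of degree $m$ can be written $c(\hat p+\hat q\,\hat\Phi/\varpi)$. Here $c\in k^\times$, and $\hat p,\hat q$ are forms over $\OO$ of $y$-degree less than $e$ whose reductions $p\in P_m$ and $q\in P_{m-e}$ are not both zero. By (ii), $p+qz_i\neq0$. So the form has value $v(c)$ at both $w_1$ and $w_2$.
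\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-sharp}]
We start with a construction common to all cases. Let $\nu\colon T\to Y$ be the normalization, and let $z\in\HH^0(T,\nu^*\OO(2))$. With indeterminates $U,\eta$, expand the norm down to $\kappa[x][U,\eta]$:
\[\mathrm N(\eta-y+Uz)=\Phi(\eta)+U\Phi_1(\eta)+U^2\Phi_2(\eta)+\cdots.\]
It vanishes at $\eta=y-Uz$. The coefficient of $U^2$ in this identity gives
\[\Phi^{[2]}(y)\,z^2-\Phi_1'(y)\,z+\Phi_2(y)=0,\]
where $\Phi^{[2]}$ is the second divided derivative in $y$. Thus
\[\zeta_1=\Phi^{[2]}(y)\,z\quad\text{and}\quad\zeta_2=\Phi_1'(y)-\zeta_1\]
are sections of $\nu^*\OO(e)$ whose sum and product lie in $P$. Suppose that $z$ separates two geometric points of $T$ above a point of $Y$ where $\Phi^{[2]}\neq0$. Then $\zeta_1$ separates them, and $\zeta_2$ takes the same two values in the opposite order. In particular $\zeta_1\neq\zeta_2$.

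\smallskip
\emph{Case (2).} Let $\kappa(\alpha)$ be separable of degree $e$, and let $\Phi$ be the norm of $y-\alpha x_0-\alpha^2x_1$. Geometrically, $Y$ consists of $e$ lines, no three of which meet. At each node $x_1\neq0$ and $\Phi^{[2]}\neq0$. Take $z=\alpha x_1^2$, $\ell=1$ and $z_i=\zeta_i$. If $qz_i\in P$, then $q$ vanishes at the $e-1$ nodes of each line. So $q=0$ if $\deg q=m-e=e-2$, and Lemma \ref{lem-lift} applies.

\smallskip
\emph{Case (1), $d=2e$.} Let $Y$ be a rational nodal plane curve of degree $e$; it has $(e-1)(e-2)/2$ nodes. In general coordinates, $\Phi$ is monic and separable in $y$, and $\Phi^{[2]}\neq0$ at the nodes. Choose $z$ separating the two preimages of each node, and take $\ell=1$, $z_i=\zeta_i$. If $e=2$ there are no nodes, and we take instead any two distinct elements of $P_2$. If $qz_i\in P$, then $q$ has at least $(e-1)(e-2)>e(e-3)$ zeros on $T$. So $q=0$ if $\deg q=m-e=e-3$.

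\smallskip
\emph{Case (1), $d=2e+1$.} Let $T$ be the Hirzebruch surface $\mathbf F_{e-2}$, with fiber class $\mathfrak f$ and a section $\sigma$ with $\sigma^2=2-e$. The class $\mathfrak h=\sigma+(e-1)\mathfrak f$ is very ample, and
\[\mathfrak h^2=e,\qquad \mathfrak h\cdot\sigma=1,\qquad K_T=-2\mathfrak h+(e-2)\mathfrak f.\]
Let $C\in|\mathfrak h|$ be smooth, with equation $x_2$. Identify $C\simeq\PP^1$ with the normalization of the nodal curve $Y_0$ of the previous case, in such a way that $\sigma\cap C$ does not lie above a node. The coordinates $x_0,x_1,y$ extend from $C$ to $T$, because $\HH^1(T,\OO_T)=0$. We obtain a finite map $\nu=(x_0:x_1:x_2:y)\colon T\to\PP^3$. The plane section $x_2=0$ of its image $Y$ contains $Y_0$. Hence $Y$ has degree $e$, this section equals $Y_0$, and $\nu$ is birational. Construct $\zeta_1,\zeta_2$ from a section $z$ separating the preimages of each node of $Y_0$.

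By duality, the conductor of $\nu$ is the ideal of an effective divisor
\[\Theta\sim(e-4)\mathfrak h-K_T=(e-2)(\mathfrak h-\mathfrak f).\]
Sections vanishing along $\Theta$ lie in $P$. Every component of $\Theta$ meets the ample curve $C$, and does so above a node of $Y_0$, since $Y$ is smooth at the other points of $Y_0$.

The line $\nu(\sigma)$ contains no node. Choose a linear form $\ell$ vanishing on it and at no node. Then $\mathrm{div}(\ell)=E_1+E_2$ on $T$, where $E_1=\sigma$ and $E_2$ is a sum of $e-1$ fibers. Neither shares a component with $\Theta$. The classes
\[(e+1)\mathfrak h-\Theta-E_2=3\mathfrak h-\mathfrak f,\qquad(e+1)\mathfrak h-\Theta-E_1=2\mathfrak h+(2e-3)\mathfrak f\]
have no base points. So there are sections $c_1,c_2$ of $(e+1)\mathfrak h$, vanishing along $\Theta+E_2$ and $\Theta+E_1$ respectively, such that $c_i/\ell$ has polar divisor exactly $E_i$. Set
\[z_i=\zeta_i+c_i/\ell.\]
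Their polar divisors differ, so $z_1\neq z_2$. Condition (i) holds because $c_1$, $c_2$, $c_1\zeta_2$, $c_2\zeta_1$ and $c_1c_2/\ell$ are regular sections vanishing along $\Theta$.

For (ii), suppose that $qz_i\in P$ with $0\neq q\in P_{e-2}$. The section $\ell z_i=\ell\zeta_i+c_i$ separates the preimages of each node. So $1$ and $\ell z_i$ locally generate $\nu_*\OO_C$ over $\OO_{Y_0}$. By Nakayama's lemma they locally generate $\nu_*\OO_T$ over $\OO_Y$ near $Y_0$. Hence $q$ lies in the conductor near $Y_0$, and therefore $\mathrm{div}(q)\geq\Theta$. The difference $\mathrm{div}(q)-\Theta$ has class $(e-2)\mathfrak f$, so it is a sum of $e-2$ fibers. It must contain $E_i$, since $qz_i$ has no poles. This is impossible both for $E_1$ and for $E_2$. Lemma \ref{lem-lift} thus applies with $m=2e-2=d-3$.
\end{proof}

\appendix
\section{Flat algebras over polynomial rings}

We use the existence of big Cohen--Macaulay algebras (\cite{HoHu} in equal characteristic, \cite[\S0.7]{And} in mixed characteristic) in the following standard form: \emph{if $R_0\subseteq R_1$ is a finite extension of rings, with $R_0$ noetherian, regular and local, then some $R_1$-algebra is faithfully flat over $R_0$.} Indeed, a balanced big Cohen--Macaulay algebra over a domain quotient of $R_1\otimes_{R_0}\widehat{R_0}$ containing $\widehat{R_0}$ has this property.

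\begin{lemm}\label{lem-flat}
Let $\OO$ be the valuation ring of an algebraically closed field. Set $\sA=\OO[x_0,\ldots,x_n]$ and $\mathfrak n=\mm\sA+(x_0,\ldots,x_n)$. Let $\sS\supseteq\sA$ be a domain, finite over $\sA$. There is an $\sS$-algebra $B$, flat over $\sA$, with $\mathfrak nB\neq B$.

Moreover, let $z\in\sS$ and let $\mathfrak a$ be an ideal of $\sA$ containing $\mu(z)$ for all $\mu\in\Hom_\sA(\sS,\sA)$. Then every $\sA$-linear map $\sS\to B$ sends $z$ into $\mathfrak aB$.
\end{lemm}

\begin{proof}
The ring $\OO$ is a filtered union of regular noetherian subrings, as observed in \cite[\S4.2]{AD}. Indeed, the spectrum of a finitely generated subring has a regular alteration \cite{dJ}. The function field of this alteration embeds in $\mathrm{Frac}(\OO)$, and $\mathrm{Spec}\,\OO$ maps to an affine open subset of it by properness.

The algebra $\sS$ is flat and of finite type over the domain $\OO$, hence of finite presentation \cite[I.3.4.7]{RG}. So $\sS=\sS_1\otimes_{\sA_1}\sA$, where $\sA_1=\OO_1[x]$ for a regular subring $\OO_1$ and $\sS_1$ is finite over $\sA_1$. The map $\sA_1\to\sS_1$ is injective, because its composite with $\sS_1\to\sS$ is. Localize at $\mathfrak p=\mathfrak n\cap\sA_1$. There is an $\sS_1$-algebra $B_1$ which is faithfully flat over $(\sA_1)_{\mathfrak p}$, and $B=B_1\otimes_{\sA_1}\sA$ has the required properties.

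Since $\sS$ is a finitely presented $\sA$-module and $B$ is flat, every linear map $\sS\to B$ factors through a finite free module, by Lazard's theorem. It therefore has the form $\sum\mu_i(\cdot)\,b_i$ with $\mu_i\in\Hom_\sA(\sS,\sA)$ and $b_i\in B$. This gives the last assertion.
\end{proof}

\end{document}
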